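\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\frakn{\mathfrak{n}}
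\def\Fr{\mathrm{Fr}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}

\begin{document}
\title{Watkins' conjecture for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watkins' conjecture bounds the rank of an elliptic curve by the $2$-adic valuation of its modular degree. We show that over function fields of odd characteristic a bound of this kind holds in every dimension. If $A$ is an abelian variety of dimension $g$ without extra endomorphisms, its rank exceeds the $2$-adic valuation of the congruence number of its newform on $\GL_{2g}$ by at most a constant depending on $g$. No constant is needed when $A[2]$ is geometrically absolutely irreducible and $A$ has a bad place, which covers Ulmer's Jacobians of unbounded rank, nor for quadratic twists with enough ramification. For optimal quotients of Drinfeld modular Jacobians we prove, under hypotheses on the level, the $2$-torsion and the Hecke ring, the analogue of the Dummigan--Krishnamoorthy form of the conjecture: $2^{\rk}$ divides the modular degree.
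\end{abstract}
\maketitle

\section{Introduction}

Watkins \cite{Watkins} conjectured that the rank of an elliptic curve over $\Q$ is at most $\nu_2(m)$, where $m$ is its modular degree and $\nu_2$ is the $2$-adic valuation. Dummigan \cite{Dummigan} proposed an explanation: a squaring map sends the $2$-Selmer group to the tangent space of a deformation ring, and a $2$-adic $R=\mathbb T$ theorem would relate that space to $m$. Dummigan and Krishnamoorthy \cite{DK} extended both the statement and this conditional argument to modular abelian varieties. For unconditional cases over $\Q$, see \cite{EP,KS} and their references.

Caro \cite{Caro} considered elliptic curves over $\F_q(t)$ with their Drinfeld modular parametrizations. He proved the conjecture for semi-stable curves after extending the constants, for a family of Ulmer, and for certain quadratic twists; see also \cite{BKP}. These proofs compare an upper bound for the rank with a separate lower bound for $\nu_2(m)$ that comes from the bad places. In this article the powers of $2$ are produced by the rational points themselves, and this works in any dimension.

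Let $k$ be a field with $q$ elements and characteristic $p>2$, let $C$ be a smooth projective geometrically connected curve over $k$, and put $K=k(C)$ and $G=\Gal(K^{sep}/K\bar k)$. Let $A$ be an abelian variety over $K$ of dimension $g$ with $\End(A_{K\bar k})=\Z$. For $g>1$ it is not a quotient of a Drinfeld modular Jacobian, so it has no modular degree. It does have a newform $f_A$ on $\GL_{2g}$, by the theorem of L.~Lafforgue. This is a finitely supported function on a discrete set, which we scale so that its values are coprime integers (see Section \ref{newforms}). Write
\[
\delta_A=\langle f_A,f_A\rangle\in\Q_{>0}
\]
for its Petersson norm. The \emph{congruence number} $\eta_A$ is the largest integer modulo which $f_A$ is congruent to a finitely supported integral function orthogonal to $f_A$. It is an integer multiple of $\delta_A$. For an optimal elliptic curve $E$ over $k(t)$, Gekeler's formula \cite{Gekeler} reads $\delta_E=2\,m_E\,\#\Phi_E$, where $m_E$ is the modular degree and $\Phi_E$ is the component group at $\infty$.

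Let $s(A)$ be the dimension of the space of $G$-invariant symmetric bilinear forms on $A[2]$. Thus $s(A)\leq g(2g+1)$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety over $K$ of dimension $g$ with $\End(A_{K\bar k})=\Z$. Then
\[
\rk A(K)\leq \nu_2(\delta_A)+s(A)+s(A^\vee)-1<\nu_2(\delta_A)+4g^2+2g.
\]
If $A$ has a place of bad reduction and $A[2]$ is an absolutely irreducible $G$-module, then
\[
\rk A(K)\leq\nu_2(\delta_A),
\]
and so $2^{\rk A(K)}$ divides the congruence number $\eta_A$.
\end{theorem}

The second inequality has content for arbitrarily large ranks in each dimension $g\geq2$. Indeed, Ulmer \cite{Ulmer} showed that the Jacobians in the next statement have unbounded rank as $d$ runs through the integers $p^j+1$.

\begin{corollary}\label{ulmer}
Let $g\geq2$, and let $d\geq 1$ be such that $p\nmid d(2g+1)(2g+2)$. The Jacobian $A$ of
\[
y^2=x^{2g+2}+x^{2g+1}+t^d
\]
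over $K=k(t)$ satisfies $\rk A(K)\leq\nu_2(\delta_A)$.
\end{corollary}

The results of Esparza-Lozano and Pasten \cite{EP} and of Caro on quadratic twists use a rational point of order $2$. The following one needs no assumption on the $2$-torsion, and the number of places required is bounded in terms of $g$.

\begin{theorem}\label{twists}
Let $A$ be an abelian variety over $K$ with $\End(A_{K\bar k})=\Z$. Let $\chi$ be a quadratic character of $K$ ramified at $s(A)+s(A^\vee)-1$ or more places of good reduction of $A$. Then the twist $A^\chi$ satisfies $\rk A^\chi(K)\leq\nu_2(\delta_{A^\chi})$.
\end{theorem}

Finally, we return to modular degrees. Take $K=k(t)$, let $f$ be a Drinfeld newform of level $\frakn$, and let $\cO_f$ be the ring generated by its Hecke eigenvalues. Let $B$ be the optimal quotient of $J_0(\frakn)$ attached to $f$, and $\Phi_B$ its component group at $\infty$. The modular degree $m_B$ is the square root of the degree of $B^\vee\to J_0(\frakn)\to B$. The analogue of the statement considered in \cite{DK} is that $2^{\rk B(K)}$ divides $m_B$.

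\begin{theorem}\label{optimal}
With this notation, the following hold.
\begin{enumerate}
\item We have $\rk B(K)\leq\nu_2(m_B\cdot\#\Phi_B\cdot\disc\cO_f)+\dim B$. The term $\dim B$ can be omitted if $B(K)[2]=0$ or if $\frakn$ is not square-free.
\item Assume that $B(K)[2]=0$, that $\cO_f$ has odd index in its normalization, and that $\frakn$ has at least two prime factors, one of which divides it exactly once. Then
\[
\rk B(K)\leq\nu_2(m_B\cdot\disc\cO_f).
\]
In particular, if $\disc\cO_f$ is odd then $2^{\rk B(K)}$ divides $m_B$.
\end{enumerate}
\end{theorem}

The underlying idea is Dummigan's squaring map. We use an integral form of it: the symmetric square and the divided square of a Tate module $T$ are lattices in the same space, and their quotient is the Frobenius twist of $T/2T$. Grothendieck's trace formula takes the place of $R=\mathbb T$, and the Rankin--Selberg method, used for $\GL_2$ by Papikian \cite{Papikian}, leads to the Petersson norm. We obtain nothing over number fields, and we do not know whether the correction terms in Theorems \ref{main} and \ref{optimal} can be removed.

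\section{Preliminaries}

Fix an isomorphism $\overline{\Q}_2\cong\C$, and extend $\nu_2$ to $\overline\Q_2$. Let $\cO$ be the ring of integers of a finite extension $L$ of $\Q_2$, with maximal ideal $\lambda$. A bar over a curve denotes base change to $\bar k$, and $\Fr$ is the geometric Frobenius. At a place $v$ we write $I_v$ for inertia, $\Fr_v$ for Frobenius and $q_v$ for the size of the residue field.

Throughout, $V$ is a continuous representation of $\Gal(K^{sep}/K)$ over $L$ of dimension $n$, unramified almost everywhere, absolutely irreducible on $G$, and with a perfect alternating pairing $V\times V\to L(1)$. We let $T\subset V$ be a stable lattice. There are two cases of interest:
\begin{enumerate}
\item[(a)] $V=V_2(A)$ with $\End(A_{K\bar k})=\Z$, and $r=\rk A(K)$;
\item[(b)] $V=V_\lambda(B)$ for a prime $\lambda\mid2$ of $F=\cO_f\otimes\Q$, and $r=\dim_F (B(K)\otimes\Q)$.
\end{enumerate}
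In (a), Zarhin's theorem \cite{Zarhin} makes $V$ absolutely irreducible over every finite constant extension of $K$, hence on $G$, by Clifford theory for the procyclic group $\Gal(\bar k/k)$. In (b), $V$ is two-dimensional and semisimple on $G$, and $I_\infty$ acts through non-trivial unipotent matrices, which gives the same conclusion.

\subsection{Finite Frobenius Modules}
We normalize the length of finite $\cO$-modules by $\len(\cO/a\cO)=\nu_2(a)$. For such a module $N$ with an automorphism $\Fr$, put
\[
h(N)=\len\ker(1-\Fr)=\len\coker(1-\Fr).
\]
The two expressions show that $h$ does not increase on passing to submodules or quotients. It is subadditive in short exact sequences. If $N$ is an equivariant quotient of a lattice $\Lambda$, then
\begin{equation}\label{det}
h(N)\leq\nu_2\det(1-\Fr\mid\Lambda).
\end{equation}

\subsection{Symmetric and Divided Squares}\label{squares}
Let $P$ be a free $\cO$-module of finite rank. We write $\Sym^2P$ for the symmetric quotient of $P\otimes P$ and $\Gamma^2P$ for the submodule of symmetric tensors. Squaring is a ring homomorphism $\varphi\colon\cO\to\cO/2\cO$. For any $\cO$-module $N$ put $N^\varphi=N\otimes_{\cO,\varphi}\cO/2\cO$, regarded as a module through the second factor. There is a functorial exact sequence
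\begin{equation}\label{square}
0\longrightarrow\Sym^2P\longrightarrow\Gamma^2P\longrightarrow P^\varphi\longrightarrow0,
\end{equation}
in which $xy\mapsto x\otimes y+y\otimes x$ and $x\otimes x\mapsto x\otimes1$. Indeed, if $(e_i)$ is a basis of $P$, the cokernel of the first map is free over $\cO/2\cO$ on the $e_i\otimes e_i$, and the class of $x\otimes x$ is additive and $\varphi$-semilinear in $x$. For $\cO=\Z_2$ we simply have $P^\varphi=P/2P$.

By a \emph{system of stalks} we mean a choice, for each place $v$, of a saturated sublattice $T_v\subset T$ which is stable under the decomposition group, on which $I_v$ acts by scalars $\pm1$, and which equals $T$ for almost all $v$. Applying \eqref{square} to $T$ and the $T_v$ gives an exact sequence of constructible sheaves on $C$,
\begin{equation}\label{sheaves}
0\longrightarrow\cS\longrightarrow\cD\longrightarrow\cF\longrightarrow0,
\end{equation}
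with stalks $\Sym^2T_v$, $\Gamma^2T_v$ and $T_v^\varphi$. As the $T_v$ are saturated, neither these sheaves nor $\cD/\lambda\cD$ have non-zero sections with finite support. Unless we say otherwise we use the \emph{standard system} $T_v=T^{I_v}$. In that case $\cF=\cT^\varphi$, where $\cT$ is the direct image of $T$ on $C$.

The only $G$-invariant bilinear forms on $V$ are alternating. Hence $\cS$ and $\cD$ have no sections over $\bar C$, and the group
\begin{equation}\label{H2}
H^2(\bar C,\cS)=(\Sym^2T)_G(-1)
\end{equation}
is finite. For a sheaf $\mathcal G$ with free stalks, put $Z(\mathcal G,u)=\prod_v\det(1-u^{\deg v}\Fr_v\mid\mathcal G_v)^{-1}$. The trace formula gives
\begin{equation}\label{trace}
Z(\cS,u)=\det(1-u\Fr\mid H^1(\bar C,\cD)\otimes L).
\end{equation}

\begin{lemma}\label{points}
In cases {\rm(a)} and {\rm(b)}, let $U\subset C$ be a non-empty open subset, and let $M\subset H^1(\bar U,\cT)$ consist of the classes fixed by $\Fr$ modulo torsion. Then $M^\varphi$ embeds in $H^1(\bar U,\cF)$, and $h(M^\varphi)\geq r$.
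\end{lemma}
\begin{proof}
Let $\mathcal A^0$ be the identity component of the N\'eron model of the abelian variety. The group $\mathcal A^0(C)$ has finite index in the Mordell--Weil group. Multiplication by $2$ on $\mathcal A^0$ is \'etale and surjective, so Kummer theory gives an $r$-dimensional subspace of $H^1(C,\cT)\otimes L$. Since $V^G=0$, this space embeds in the $\Fr$-invariants of $H^1(\bar C,\cT)\otimes L$. Restriction to $\bar U$ is injective, because $\cT$ is the direct image of $\cT|_U$. Thus $M$ has rank at least $r$.

Through $\varphi$, the module $\cO/2\cO$ is a finite direct sum of modules $\cO/\lambda^a$, and $H^1(\bar U,\cT)/\lambda^a$ embeds in $H^1(\bar U,\cT/\lambda^a)$. So $H^1(\bar U,\cT)^\varphi$ embeds in $H^1(\bar U,\cF)$. It contains $M^\varphi$, as $H^1(\bar U,\cT)/M$ is free. Lastly, $M^\varphi$ has the quotient $(M/M_{tors})^\varphi$, which is free of rank at least $r$ over $\cO/2\cO$ and has trivial Frobenius action.
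\end{proof}

\subsection{Newforms and Petersson Norms}\label{newforms}
By Lafforgue \cite[Th\'eor\`eme VI.9, Corollaire VII.5]{Lafforgue}, there is a self-dual cuspidal representation $\pi$ of $\GL_n(\A)$ with trivial central character, where $\A$ is the ad\`ele ring of $K$, such that
\[
L(s,\pi_v)=\det(1-q_v^{1/2-s}\Fr_v\mid V^{I_v})^{-1}
\]
at every place. Let $\mathfrak N$ be its conductor, and let $\mathcal K\subset\prod_v\GL_n(\cO_v)$ be the group of matrices whose last row is $(0,\dots,0,*)$ modulo $\mathfrak N$. The space $\pi^{\mathcal K}$ is a line \cite{JPSS,Matringe}, and we call its non-zero elements newforms. They are finitely supported functions \cite{Harder} on
\[
X=\GL_n(K)\backslash\GL_n(\A)/\A^\times\mathcal K.
\]
If $w(x)$ is the order of the stabilizer in $\PGL_n(K)$ of a coset representing $x$, the Petersson product is
\[
\langle f_1,f_2\rangle=\sum_{x\in X}\frac{f_1(x)\overline{f_2(x)}}{w(x)}.
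\]

In case (a), the $i$-th Hecke operator at a good place has eigenvalue $q_v^{i(n+1-i)/2}\operatorname{Tr}(\Fr_v\mid\wedge^iV)$. This is rational, since $n$ is even. By strong multiplicity one, $\pi^{\mathcal K}$ contains a function $f_A$ with coprime integer values, unique up to sign. The products of $f_A$ with finitely supported integral functions form a fractional ideal containing $1$, say $D^{-1}\Z$. It follows that $\eta_A=D\delta_A$.

The next lemma is the Rankin--Selberg computation of Jacquet and Shalika \cite[\S4]{JS}; for the local integrals compare \cite{Jo}. We give the proof because every power of $2$ matters.

\begin{lemma}\label{RS}
Let $f$ be a newform in $\pi$ and let $W_0$ be its first Whittaker coefficient. There are $a\in\Z$ and $z\in\cO$, with $z=1$ if $n=2$, such that
\[
\langle f,f\rangle=n\,q^a\,|W_0|^2\,z\,Z(\cS,1).
\]
In particular $Z(\cS,1)\neq0$, and in case {\rm(a)} we have $\nu_2(\delta_A)\geq1+\nu_2(Z(\cS,1))$.
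\end{lemma}
\begin{proof}
Write $\doteq$ for equality up to a power of $q$, whose exponent may depend linearly on $s$. Give $\mathcal K$ and $\prod_v\cO_v^\times$ volume $1$. Let $N$ be the upper unipotent subgroup, and give $N(K)\backslash N(\A)$ volume $1$. After a left translation by a diagonal matrix, the Whittaker function $W$ of $f$ is $W_0\prod_vW_v$, where $W_v$ is the essential vector for an unramified additive character and $W_v(1)=1$. This defines $W_0$.

Let $\Phi$ be the characteristic function of the integral row vectors congruent to $(0,\dots,0,\text{unit})$ modulo $\mathfrak N$, and put
\[
E(\gamma,s)=|\det\gamma|^s\int_{K^\times\backslash\A^\times}\sum_{\xi\in K^n\smallsetminus0}\Phi(b\xi\gamma)\,|b|^{ns}\,d^\times b.
\]
By Poisson summation its residue at $s=1$ is that of
\[
\widehat\Phi(0)\,\frac{\#\mathrm{Pic}^0(C)}{q-1}\,\frac1{1-q^{-n(s-1)}},\qquad\text{where }\ \widehat\Phi(0)\doteq\prod_{v\mid\mathfrak N}(1-q_v^{-1}).
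\]
Hence $\Res_{s=1}E\doteq n^{-1}\Res_{s=1}\zeta^{\mathfrak N}$, where $\zeta^{\mathfrak N}$ is the zeta function of $K$ without its factors at $\mathfrak N$.

On the other hand, unfolding gives
\[
\sum_{x\in X}\frac{|f(x)|^2E(x,s)}{w(x)}=\int_{N(\A)\backslash\GL_n(\A)}|W(\gamma)|^2\,\Phi((0,\dots,0,1)\gamma)\,|\det\gamma|^s\,d\gamma.
\]
At $v$ the integrand is supported on the cosets $N(K_v)\varpi_v^\mu\mathcal K_v$ with $\mu_1\geq\dots\geq\mu_n\geq0$, and with $\mu_n=0$ if $v\mid\mathfrak N$. Such a coset has volume $\Delta(\varpi_v^\mu)^{-1}$ when $N(\cO_v)$ has volume $1$, where $\Delta$ is the modulus of the Borel subgroup. Let $\alpha=(\alpha_i)$ be the inverse roots of $L(s,\pi_v)^{-1}$. They are stable under complex conjugation, and there are fewer than $n$ of them if $v\mid\mathfrak N$. By \cite{Shintani} and \cite[Corollary 3.2]{Matringe} (see also \cite{Miyauchi}), we have
\[
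W_v(\varpi_v^\mu)=\Delta(\varpi_v^\mu)^{1/2}s_\mu(\alpha),
\]
where $s_\mu$ is the Schur polynomial. By Cauchy's identity the local integral is $\prod_{i,j}(1-\alpha_i\alpha_jq_v^{-s})^{-1}$. So, with $u=q^{1-s}$, the global integral is
\[
\doteq|W_0|^2Z(\cT\otimes\cT,u)=|W_0|^2\,Z(\cS,u)\,Z(\cQ,u)\,\zeta^{\mathfrak N}(s).
\]
Here $\cQ$ is the quotient of $\wedge^2\cT\otimes L$ by the line $L(1)$ dual to the pairing, extended by zero across $\mathfrak N$. That line is not contained in $\wedge^2(V^{I_v})$ for $v\mid\mathfrak N$, so $\cQ$ has no sections with finite support. Its generic fibre has no $G$-invariants or coinvariants. Therefore $Z(\cQ,u)=\det(1-u\Fr\mid H^1(\bar C,\cQ))$ lies in $\cO[u]$, and $\cQ=0$ if $n=2$. Taking residues gives the formula with $z=Z(\cQ,1)$.

If $f$ has integer values, then $W_0$ is a sum of such values with coefficients in $\Z[1/p,\zeta_p]$, so $\nu_2(|W_0|^2)\geq0$. Since $n$ is even and $q$ is odd, the last assertion follows.
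\end{proof}

\section{Watkins' Conjecture in Arbitrary Dimension}

In this section and the next, $\cO=\Z_2$ and $T=T_2(A)$. The following proposition compares the cohomology of the $2$-torsion with the symmetric square $L$-value.

\begin{proposition}\label{core}
For any system of stalks we have
\[
h(H^1(\bar C,\cF))\leq\nu_2(Z(\cS,1))+s(A)+\dim_{\F_2}H^0(\bar C,\cD/2\cD),
\]
and the last term is at most $s(A^\vee)$.
\end{proposition}
\begin{proof}
The sequence \eqref{sheaves} gives an exact sequence of Frobenius modules
\[
H^1(\bar C,\cD)\xrightarrow{\ \rho\ }H^1(\bar C,\cF)\xrightarrow{\ \partial\ }H^2(\bar C,\cS).
\]
Let $\Theta$ be the torsion submodule of the first term. By subadditivity,
\[
h(H^1(\bar C,\cF))\leq h(\im\rho/\rho(\Theta))+\dim\im\partial+\dim\rho(\Theta).
\]
The module $\im\rho/\rho(\Theta)$ is a quotient of the lattice $H^1(\bar C,\cD)/\Theta$. So the first term is at most $\nu_2(Z(\cS,1))$, by \eqref{det} and \eqref{trace}.

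The image of $\partial$ lies in the $2$-torsion of the finite group \eqref{H2}. That subgroup has the same dimension as $(\Sym^2A[2])_G$, whose dual is the space of invariant symmetric bilinear forms on $A[2]$. So the second term is at most $s(A)$.

For the third term, $\dim\rho(\Theta)\leq\dim\Theta/2\Theta=\dim\Theta[2]$. Since $H^0(\bar C,\cD)=0$, we have $\Theta[2]=H^0(\bar C,\cD/2\cD)$. This space embeds in the $G$-invariant symmetric tensors of $A[2]\otimes A[2]$, which the Weil pairing identifies with the invariant symmetric bilinear forms on $A^\vee[2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the standard system. Lemma \ref{points} with $U=C$, Proposition \ref{core} and Lemma \ref{RS} give
\begin{equation}\label{general}
\rk A(K)\leq\nu_2(\delta_A)-1+s(A)+\dim H^0(\bar C,\cD/2\cD).
\end{equation}
This implies the first assertion.

Now suppose that $A[2]$ is absolutely irreducible on $G$. By Schur's lemma $s(A)\leq1$, and every non-zero invariant tensor in $A[2]\otimes A[2]$ has rank $2g$. If $v$ is a bad place, $T^{I_v}$ has rank less than $2g$, by the criterion of N\'eron--Ogg--Shafarevich. A section of $\cD/2\cD$ is an invariant tensor that lies in $\Gamma^2(T^{I_v})/2$, so it has rank less than $2g$ and must vanish. Then \eqref{general} gives $\rk A(K)\leq\nu_2(\delta_A)\leq\nu_2(\eta_A)$.
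\end{proof}

\begin{proof}[Proof of Corollary \ref{ulmer}]
Consider the Galois group of $x^{2g+2}+x^{2g+1}+u$ over $\bar k(u)$. It is transitive, and inertia at $u=0$ gives a cycle of length $2g+1$, so it is doubly transitive. The remaining finite critical point is $x=-(2g+1)/(2g+2)$. It is simple and lies over some $u_0\neq0$, so it gives a transposition. The group is therefore the full symmetric group.

The extension defined by $u=t^d$ is cyclic, so the Galois group over $\bar k(t)$ contains the alternating group. The module $A[2]$ consists of the even sets of roots modulo complements, and it is absolutely irreducible for the alternating group because $2g+2\geq6$ (see \cite{Mortimer}). In particular $\End(A_{K\bar k})=\Z$. Where $t^d=u_0$, the curve reduces to an irreducible curve with one node, so $A$ has bad reduction. Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Rational points enter only through Lemma \ref{points}. Our inequalities therefore remain true with $r$ replaced by the dimension of the $\Fr$-invariants of $H^1(\bar C,\cT)\otimes L$. They do not use the finiteness of the Tate--Shafarevich group.
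\end{remark}

\section{Watkins' Conjecture for Quadratic Twists}

We show that each new ramified place adds more to $\nu_2(Z(\cS,1))$ than it can add to $h(H^1(\bar C,\cF))$. The existence of an invariant quadratic form in the next proof is a lemma of Atiyah \cite[\S5]{Atiyah}.

\begin{lemma}\label{local}
For every $\gamma\in\Gal(K^{sep}/K)$ we have
\[
\nu_2\det(1-\gamma\mid\Sym^2V)\geq1+\dim A[2]^{\gamma}.
\]
\end{lemma}
\begin{proof}
The dual of $\Gamma^2T/2\Gamma^2T$ is the space of quadratic forms on $A[2]$. By \eqref{det}, it is enough to find $1+\dim A[2]^\gamma$ independent $\gamma$-invariant quadratic forms. The squares of invariant linear forms provide $\dim A[2]^\gamma$ of them, and their polar forms are zero.

Scale the alternating pairing so that it is integral on $T$ and non-zero modulo $2$. Choose a quadratic form $Q$ on $A[2]$ with this polar form. Then $x\mapsto Q(\gamma x)-Q(x)$ is a linear function which vanishes on $\ker(\gamma-1)$. So it equals $\ell\circ(\gamma-1)$ for some linear form $\ell$. The quadratic form $Q+\ell^2$ is invariant, and its polar form is not zero.
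\end{proof}

\begin{proof}[Proof of Theorem \ref{twists}]
We apply the preceding results to $A^\chi$, which has the same endomorphisms and the same $2$-torsion module as $A$; the same holds for the duals. Let $\Sigma$ be the set of good places of $A$ where $\chi$ ramifies. For $v\in\Sigma$, inertia acts on $T=T_2(A^\chi)$ through $\{\pm1\}$ and non-trivially, so the standard system has $T_v=0$. Define a second system by taking $T_v=T$ for $v\in\Sigma$ and leaving the other stalks unchanged. Write $\cS'$ and $\cF'$ for its sheaves.

The quotient $\cF'/\cF$ is supported on $\Sigma$ and has stalks $A[2]$. Hence
\[
h(H^1(\bar C,\cF))\leq h(H^1(\bar C,\cF'))+\sum_{v\in\Sigma}\dim A[2]^{\Fr_v}.
\]
Comparing Euler products, we also have
\[
Z(\cS,1)=Z(\cS',1)\prod_{v\in\Sigma}\det(1-\Fr_v\mid\Sym^2V).
\]
Use Lemma \ref{points} for the first system, Proposition \ref{core} for the second, and Lemma \ref{local} for a lift of each $\Fr_v$. We obtain
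\[
\rk A^\chi(K)\leq\nu_2(Z(\cS,1))+s(A)+s(A^\vee)-\#\Sigma\leq\nu_2(Z(\cS,1))+1.
\]
Lemma \ref{RS} completes the proof.
\end{proof}

\section{Watkins' Conjecture for Optimal Quotients}

Now $K=k(t)$ and we are in case (b). Put $d=\dim B=[F:\Q]$, so that $\rk B(K)=dr$. Let $H$ be the lattice of $\Gamma_0(\frakn)$-invariant cuspidal harmonic cochains with integer values on the Bruhat--Tits tree. The set $X$ of Section \ref{newforms} is the set of oriented edges modulo $\Gamma_0(\frakn)$, and the Petersson product of Gekeler and Reversat is $(\ ,\ )=\frac12\langle\ ,\ \rangle$. They prove that $J=J_0(\frakn)$ has split toric reduction at $\infty$, and that its period lattice $Y$ embeds in $H$, compatibly with Hecke operators, in such a way that $(\ ,\ )$ restricts to the monodromy pairing \cite[\S\S5--7, 9]{GR}.

Normalize $f$ to have first Fourier coefficient $1$. Then $(f,f)\in F$. For an embedding $\sigma\colon F\to\overline\Q_2$, let $\cS_\sigma$ be the sheaf $\cS$ for the corresponding representation. Lemma \ref{RS} gives
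\begin{equation}\label{norm}
\nu_2(\sigma(f,f))=\nu_2(Z(\cS_\sigma,1)).
\end{equation}
The next lemma extends to higher dimension the half of Gekeler's degree formula that we need.

\begin{lemma}\label{degree}
We have $\nu_2(m_B\cdot\#\Phi_B\cdot\disc\cO_f)\geq\sum_\sigma\nu_2(Z(\cS_\sigma,1))$.
\end{lemma}
\begin{proof}
The uniformization gives an exact sequence
\[
0\to\Hom(Y,\Z_2(1))\to T_2(J)\to Y\otimes\Z_2\to0.
\]
Let $P=T_2(B^\vee)\subset T_2(J)$. Let $P_0$ be its intersection with the first term, and put $P_1=P/P_0$. The Weil pairing of $J$ restricts to a pairing on $P$ whose determinant has valuation $2\nu_2(m_B)$. Since $P_0$ is isotropic of rank $d$, the determinant of the pairing between $P_0$ and $P_1$ has valuation $\nu_2(m_B)$.

Let $\tau$ generate the pro-$2$ quotient of $I_\infty$. By \cite[Expos\'e IX]{SGA7}, the cokernel of $\tau-1\colon P_1\to P_0$ is the $2$-part of $\Phi_{B^\vee}$, a group of the same order as $\Phi_B$. Moreover, composing $\tau-1$ with the Weil pairing gives the monodromy pairing, up to a unit. So the determinant of $(\ ,\ )$ on $P_1$ has valuation $\nu_2(m_B\,\#\Phi_B)$.

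The lattice $P_1$ is contained in $H_f\otimes\Z_2$, where $H_f$ consists of the elements of $H$ of the form $y=\sum_\sigma\sigma(b)f^\sigma$ with $b\in F$. The Hecke translates of $y$ lie in $H$, so their first Fourier coefficients lie in $\Z[1/p]$. This says that $\operatorname{Tr}_{F/\Q}(b\,\cO_f)\subset\Z[1/p]$. Hence $P_1$ is a sublattice of $\cO_f^\vee\otimes\Z_2$, where $\cO_f^\vee$ is the trace dual of $\cO_f$. The forms $f^\sigma$ are orthogonal, so the determinant of $(\ ,\ )$ on $\cO_f^\vee$ is $\prod_\sigma\sigma(f,f)/\disc\cO_f$. The result now follows from \eqref{norm}.
\end{proof}

\begin{lemma}\label{torsion}
If $B(K)[2]=0$, then $T/\lambda T$ has no trivial $G$-subquotient.
\end{lemma}
\begin{proof}
Otherwise $G$ acts unipotently on $T/\lambda T$, because $\det T$ is trivial on $G$. The Galois action on the semisimplification then factors through $\Gal(\bar k/k)$. The decomposition group at $\infty$ surjects onto this group, and it acts on $V$ with the trivial and the cyclotomic characters, both of which are trivial modulo $\lambda$. So the semisimplification is trivial. By the Brauer--Nesbitt theorem the same holds at every prime of $F$ above $\lambda\cap\cO_f$. The Galois group thus acts through a $2$-group on the corresponding non-zero summand of $B[2]$, and has a non-zero fixed point.
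\end{proof}

At a geometric point $x$ of multiplicative reduction there is a basis $e_1,e_2$ of $T$ in which a generator $\tau$ of the pro-$2$ inertia acts by
\[
\tau e_1=e_1,\qquad \tau e_2=e_2+c_xe_1,\qquad c_x\neq0.
\]
We refine Proposition \ref{core} by allowing classes whose restriction to inertia is torsion at some of these points. Note that $\frakn\neq(1)$, since there are no cusp forms of level one.

\begin{proposition}\label{refined}
In case {\rm(b)} the following hold.
\begin{enumerate}
\item $\nu_2(Z(\cS,1))\geq r-1$. If $B(K)[2]=0$ or $\frakn$ is not square-free, then $\nu_2(Z(\cS,1))\geq r$.
\item Assume that $B(K)[2]=0$, and that $\frakn$ has distinct prime factors $v,v'$ with $v^2\nmid\frakn$. Then $\nu_2(Z(\cS,1))\geq r+\nu_2(c_\infty)$ for every stable lattice $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), take $\Sigma=\{\infty\}$, and let $T$ be generated under $G$ by a non-zero vector $e_1\in V^{I_\infty}$. This lattice is stable under the whole Galois group, because the decomposition group at $\infty$ multiplies $e_1$ by units. For (2), take $\Sigma=\{\infty,v\}$. In both cases put $U=C\smallsetminus\Sigma$, and let $x$ run through the geometric points over $\Sigma$.

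For $\mathcal G=\cT,\cS,\cD$, the group $H^1(I_x,\mathcal G)$ is the module of $I_x$-coinvariants of the generic fibre, twisted by $(-1)$. It has rank one. Let $\mathcal G^x$ be its free quotient, generated by the class of $e_2$, $e_2^2$ or $e_2\otimes e_2$ respectively. Put $\cF^x=\cD^x/\cS^x=(\cT^x)^\varphi$. For each of the four sheaves define
\[
\Lambda(\mathcal G)=\ker\Big(H^1(\bar U,\mathcal G)\to\bigoplus_x\mathcal G^x\Big).
\]
As $(\Sym^2V)^{I_x}=\Sym^2(V^{I_x})$, we have $\Lambda(\cD)\otimes L=H^1(\bar C,\cD)\otimes L$. The eigenvalues of $\Fr$ on $\bigoplus_x\cT^x$ have absolute value $q$, so the module $M$ of Lemma \ref{points} lies in $\Lambda(\cT)$. It follows that $M^\varphi\subset\Lambda(\cF)$, and
\begin{equation}\label{lower}
h(\Lambda(\cF))\geq r.
\end{equation}

Next, consider the exact sequence
\begin{equation}\label{localization}
H^1(\bar U,\cS)\to\bigoplus_xH^1(I_x,\cS)\to H^2_c(\bar U,\cS)=(\Sym^2T)_G(-1),
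\end{equation}
whose second map is the natural one on coinvariants. The torsion submodule $\Psi_x$ of $H^1(I_x,\cS)$ is generated by the classes of $e_1^2$ and $e_1e_2$. We claim that $\Psi_{x_0}$ maps onto $(\Sym^2T)_G(-1)$, where $x_0=\infty$ in (1) and $x_0$ is any point over $v$ in (2).

In (1) we may take $e_2=\gamma e_1$ with $\gamma\in G$, so that $e_2^2$ and $e_1^2$ have the same class in the $G$-coinvariants. In (2), let $\beta$ be a $G$-invariant symmetric bilinear form on $T/\lambda T$. The function $\beta(y,y)$ is the square of an invariant linear form, so it vanishes by Lemma \ref{torsion}. Thus $\beta$ is alternating, and it is determined by $\beta(e_1,e_2)$. By Nakayama's lemma $e_1e_2$ generates $(\Sym^2T)_G$. This proves the claim.

By \eqref{localization}, any family of local classes becomes global after a change by an element of $\Psi_{x_0}$. In particular $H^1(\bar U,\cS)\to\bigoplus_x\cS^x$ is onto. Since $U$ is affine, $H^2(\bar U,\cS)=0$, so every class in $\Lambda(\cF)$ lifts to $H^1(\bar U,\cD)$. The image of the lift in $\bigoplus_x\cD^x$ lies in $\bigoplus_x\cS^x$, and can be removed by subtracting a class from $H^1(\bar U,\cS)$. Therefore
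\begin{equation}\label{onto}
\Lambda(\cD)\to\Lambda(\cF)\quad\text{is surjective.}
\end{equation}

The $\lambda$-torsion of $\Lambda(\cD)$ is $H^0(\bar U,\cD/\lambda\cD)$. In both cases $U$ contains a prime $v'$ dividing $\frakn$, and this space embeds in $\Gamma^2(T^{I_{v'}})/\lambda$, which has dimension at most one. So the torsion of $\Lambda(\cD)$ is cyclic, and its image in the $\cO/2\cO$-module $\Lambda(\cF)$ has length at most $1$. If $\frakn$ is not square-free we may choose $v'$ with $T^{I_{v'}}=0$, and there is no torsion. There is also none if $B(K)[2]=0$: an invariant tensor $e\otimes e\neq0$ in characteristic $2$ forces $e$ to be invariant, against Lemma \ref{torsion}. Now (1) follows from \eqref{det}, \eqref{trace}, \eqref{lower} and \eqref{onto}.

It remains to find the extra factor in (2). The restriction of a class of $\Lambda(\cD)$ to $I_\infty$ is torsion, so it lies in the span of the classes of $e_1\otimes e_1$ and $\epsilon=e_1\otimes e_2+e_2\otimes e_1$. The module $(\tau-1)\Gamma^2T$ is generated by
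\[
2c_\infty\,e_1\otimes e_1\qquad\text{and}\qquad c_\infty\epsilon+c_\infty^2\,e_1\otimes e_1.
\]
So the coefficient of $\epsilon$ defines a map $\kappa\colon\Lambda(\cD)\to\cO/c_\infty\cO$. Frobenius acts trivially on the target, which is a quotient of $(\det T)(-1)$. Since $x_0\neq\infty$, some class in $\Lambda(\cS)$ restricts to $e_1e_2$ at $\infty$. Its image in $\Lambda(\cD)$ maps to $0$ in $\Lambda(\cF)$ and to $1$ under $\kappa$. Together with \eqref{onto}, this shows that the lattice $\Lambda(\cD)$ surjects onto $\Lambda(\cF)\oplus\cO/c_\infty\cO$. We conclude by \eqref{det}, \eqref{trace} and \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Sum the inequalities of Proposition \ref{refined}(1) over the $d$ embeddings of $F$, and apply Lemma \ref{degree}. This gives (1).

Under the hypotheses of (2), $\cO_f\otimes\Z_2$ is the product of the rings of integers of the fields $F_\lambda$. So $T_2(B^\vee)$ is a direct sum of stable lattices, one in each $V_\lambda(B)$, and we apply Proposition \ref{refined}(2) to these. The description of the component group in the proof of Lemma \ref{degree} shows that the valuations of the elements $c_\infty$, summed over all embeddings, give $\nu_2(\#\Phi_B)$. Hence
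\[
\nu_2(m_B\cdot\#\Phi_B\cdot\disc\cO_f)\geq dr+\nu_2(\#\Phi_B).
\]
Cancelling $\nu_2(\#\Phi_B)$ proves (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Atiyah} M. Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971), 47--62.
\bibitem{BKP} S. Bhakta, S. Krishnamoorthy, S. K. Pasupulati, \emph{Modular degree and a conjecture of Watkins}, arXiv:2308.13708.
\bibitem{Caro} J. Caro, \emph{Watkins' conjecture for elliptic curves over function fields}, arXiv:2203.10932.
\bibitem{Dummigan} N. Dummigan, \emph{On a conjecture of Watkins}, J. Th\'eor. Nombres Bordeaux 18 (2006), 345--355.
\bibitem{DK} N. Dummigan, S. Krishnamoorthy, \emph{Powers of $2$ in modular degrees of modular abelian varieties}, J. Number Theory 133 (2013), 501--522.
\bibitem{EP} J. Esparza-Lozano, H. Pasten, \emph{A conjecture of Watkins for quadratic twists}, arXiv:2102.04185.
\bibitem{Gekeler} E.-U. Gekeler, \emph{Analytical construction of Weil curves over function fields}, J. Th\'eor. Nombres Bordeaux 7 (1995), 27--49.
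\bibitem{GR} E.-U. Gekeler, M. Reversat, \emph{Jacobians of Drinfeld modular curves}, J. Reine Angew. Math. 476 (1996), 27--93.
\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.
\bibitem{Harder} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974), 249--306.
\bibitem{JPSS} H. Jacquet, I. Piatetski-Shapiro, J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.
\bibitem{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981), 499--558.
\bibitem{Jo} Y. Jo, \emph{The local period integrals and essential vectors}, arXiv:2106.08234.
\bibitem{KS} M. Kazalicki, S. Slijep\v{c}evi\'c, \emph{Gross vectors modulo $2$ and elliptic curves of prime conductor}, arXiv:2608.13371.
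\bibitem{Lafforgue} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.
\bibitem{Matringe} N. Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. 18 (2013), 1191--1214.
\bibitem{Miyauchi} M. Miyauchi, \emph{Whittaker functions associated to newforms for $GL(n)$ over $p$-adic fields}, arXiv:1201.3507.
\bibitem{Mortimer} B. Mortimer, \emph{The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. 41 (1980), 1--20.
\bibitem{Papikian} M. Papikian, \emph{On the degree of modular parametrizations over function fields}, J. Number Theory 97 (2002), 317--349.
\bibitem{Shintani} T. Shintani, \emph{On an explicit formula for class-$1$ ``Whittaker functions'' on $GL_n$ over $\mathfrak P$-adic fields}, Proc. Japan Acad. 52 (1976), 180--182.
\bibitem{Ulmer} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. 167 (2007), 379--408.
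\bibitem{Watkins} M. Watkins, \emph{Computing the modular degree of an elliptic curve}, Experiment. Math. 11 (2002), 487--502.
\bibitem{Zarhin} Yu. G. Zarhin, \emph{Endomorphisms of abelian varieties over fields of finite characteristic}, Math. USSR Izv. 9 (1975), 255--260.
\end{thebibliography}

\end{document}
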